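\documentclass[11pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathcal{R}}
\renewcommand{\S}{\mathcal{S}}
\newcommand{\SUP}{\mathrm{SUP}}
\newcommand{\TR}{\mathrm{TR}}
\newcommand{\down}{{\downarrow}}

\begin{document}

\title{\textsf{A remote control for every reconfigurable system}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ardila, Baker, and Yatchak showed how to move a robot optimally once its state complex is known to be CAT(0) and its poset with inconsistent pairs (PIP) has been found. We define a finite ``remote control'' for an arbitrary reconfigurable system. It is the PIP in the CAT(0) case, and it can be exponentially smaller than the state complex.

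For systems whose moves interact locally, we give algorithms which take the list of moves as input and run in time polynomial in the sizes of the input and of the remote control. They decide whether the state complex is CAT(0), and construct the PIP if it is. Whether or not it is, they decide if one state can be reached from another, and find a path.

We also locate the limits of optimal planning, using an invariant called the level, which vanishes exactly for CAT(0) complexes. Minimizing the number of moves is polynomial at every fixed level and NP-hard in general. Minimizing time is polynomial at level $0$ and NP-hard at level $1$.
\end{abstract}

\section{\textsf{Introduction}}

Robotic arms on a grid, modular robots, and vehicles sharing a network of tracks all change position through small reversible moves. Abrams, Ghrist, and Peterson \cite{AG,GP} model them as \emph{reconfigurable systems}. Given the moves and two states $a$ and $b$, one wants to decide whether $b$ can be reached from $a$, and to get there as cheaply as possible. The number of states is usually exponential, so listing them is not an option.

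The states are the vertices of a cubical complex $\S$, the \emph{state complex}, which is always locally CAT(0). This geometry has been used in two ways. Abrams and Ghrist \cite{AG} shorten a path to a fastest one in its homotopy class; they need a path to start from. Ardila, Baker, and Yatchak \cite{ABY} treat the case where $\S$ is globally CAT(0). Then $\S$ is encoded by a \emph{poset with inconsistent pairs} (PIP) \cite{AOS}, which serves as a remote control: optimal paths can be read off from it. They ask how to tell whether a given state complex is CAT(0), and they single out finding the PIP as the one difficult step of their method. That step has been carried out by hand, one family of robots at a time \cite{ABY,ABCG,DMS}. When $\S$ is not CAT(0), the method does not apply.

In this paper we automate the method and remove the CAT(0) hypothesis. We attach a finite remote control to each state of any reconfigurable system, and write $p$ for the largest size of these remote controls. If $\S$ is CAT(0), then $p$ is the size of its PIP. We assume that the system has bounded \emph{valence}, meaning that no move interferes with many mutually independent moves. This holds for all lattice robots with moves of bounded size. Our main result, Theorem \ref{th:main}, is that \emph{motion planning for any such system takes time polynomial in $p$ and the size of the input, whatever the topology of $\S$.} Within the same bound we decide whether $\S$ is CAT(0) and, if so, construct its PIP (Theorem \ref{th:recognize}).

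Topology matters when we ask for optimal paths. We measure it by the \emph{level} of $\S$, which is $0$ exactly when $\S$ is CAT(0). The outcome is the following table, in which the hardness results hold even when $p$ is polynomial in the size of the input.

\begin{center}
\begin{tabular}{l|ccc}
state complex & some path & fewest moves & least time\\ \hline
CAT(0) & polynomial & polynomial & polynomial\\
level at most $c$, for fixed $c\geq1$ & polynomial & polynomial & NP-hard\\
arbitrary & polynomial & NP-hard & NP-hard
\end{tabular}
\end{center}

\noindent Neither the dependence on $p$ nor the bound on the valence can be dropped, even for CAT(0) complexes, unless $\mathrm{NP}=\mathrm{RP}$.

The closest earlier algorithms come from Petri nets, whose connection with cubical complexes is developed in \cite{CC}. Our construction of the remote control adapts the finite unfolding prefixes of McMillan \cite{Mc} and Esparza, R\"omer, and Vogler \cite{ERV}, which have also been used for planning \cite{HRTW}. A prefix represents every state implicitly, but locating a given state in it is a further problem. The algorithm of Esparza and Schr\"oter \cite{ES}, for instance, has an exponent equal to the number of places specified in the target. We get around this with geometry. We steer both $a$ and $b$ into a canonical \emph{core} of $\S$, and show that there the two remote controls can be matched against each other, one factor at a time. The core is a variant of the essential core of Caprace and Sageev \cite{CS}, and the matching argument uses the idea of strongly separated hyperplanes from \cite{BC,CS}.

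Section \ref{sec:prelim} collects the background. Section \ref{sec:remote} defines the remote control, and Section \ref{sec:build} constructs it. We prove the main theorem in Section \ref{sec:path} and study optimal paths in Section \ref{sec:optimal}. Section \ref{sec:hard} shows that the hypotheses are needed, and that recognizing CAT(0) state complexes is PSPACE-complete in general.

\section{\textsf{Preliminaries}}\label{sec:prelim}

\subsection{\textsf{Reconfigurable systems and state complexes}}

\begin{definition}\cite{AG,GP}
A \emph{reconfigurable system} $\R$ has finite sets of \emph{sites}, \emph{labels}, and \emph{generators}. A \emph{state} is a labeling of the sites. A generator $\varphi$ consists of sets of sites $\TR(\varphi)\subseteq\SUP(\varphi)$, its \emph{trace} and \emph{support}, and two different labelings of the support which agree outside the trace. It is \emph{admissible} at a state $s$ if $s$ restricts to one of these labelings. Switching to the other one is a \emph{move}, and gives the state $\varphi[s]$. Two generators \emph{commute} if the trace of each is disjoint from the support of the other.
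\end{definition}

No generator commutes with itself. Our algorithms receive the list of generators and one or two states. We write $L$ for the size of this input, so there are at most $L$ sites and at most $L$ generators.

Any $d$ pairwise commuting generators which are admissible at a state span a $d$-cube on $2^d$ states. These cubes form the \emph{state complex}. As in \cite{AG}, different generators give different edges. Throughout, $\S$ denotes one connected component, normally that of the starting state.

\begin{definition}
The \emph{valence} of $\R$ is the largest $k$ for which there are $k$ pairwise commuting generators, and a generator which commutes with none of them.
\end{definition}

If the sites lie in a fixed lattice and the supports have bounded diameter, then the valence is bounded, because commuting generators have disjoint nonempty traces.

\subsection{\textsf{Halfspaces and PIPs}}

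Since $\S$ is locally CAT(0) \cite{AG,GP}, its universal cover $\pi\colon X\to\S$ is a CAT(0) cubical complex, and $\S$ is CAT(0) if and only if $X=\S$ \cite{BH}. A vertex $x$ of $X$ has one edge for each generator admissible at $\pi(x)$. Two of these edges span a square if and only if their generators commute. Deck transformations preserve generators and act transitively on the lifts of each state.

A \emph{hyperplane} is a class of edges of $X$ under the equivalence relation generated by being opposite in a square. All its edges have the same generator. Deleting them splits the vertices into two \emph{halfspaces} $h$ and $\bar h$, the \emph{sides} of the hyperplane. Two hyperplanes \emph{cross} if they contain adjacent edges of a square. We apply terms for hyperplanes to their sides as well.

For a vertex $x$, let $P_x$ be the set of halfspaces not containing $x$. Write $h\leq h'$ if $h\supseteq h'$, and call $h,h'$ \emph{inconsistent} if they are disjoint. This is the PIP of $X$ rooted at $x$.

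\begin{theorem}\cite{Sa,Ro,AOS}\label{th:PIP}
The map $y\mapsto I_x(y)=\{h\in P_x: y\in h\}$ is a bijection from the vertices of $X$ to the finite consistent order ideals of $P_x$. Two vertices are adjacent when their ideals differ in one element, and the shortest edge paths from $x$ to $y$ correspond to the linear extensions of $I_x(y)$. Two hyperplanes cross if and only if each side of one meets each side of the other. For elements of $P_x$, this means that they are incomparable and consistent.
\end{theorem}

The \emph{gate} $g_x(h)$ of $h\in P_x$ is the vertex whose ideal is $\down h=\{h': h'\leq h\}$. It is the unique vertex of $h$ nearest to $x$, and it lies on a shortest edge path from $x$ to any vertex of $h$. Consequently
\begin{equation}\label{eq:gates}
g_x(h')=g_{y}(h')\qquad\text{if } h<h' \text{ in } P_x \text{ and } y=g_x(h).
\end{equation}

\subsection{\textsf{Reduced and prime motions}}

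A \emph{motion} from a state $s$ is a word in the generators which can be performed starting at $s$. It lifts to an edge path from any lift of $s$. We write $w^{-1}$ for the reverse of $w$. Two words are \emph{equivalent} if they differ by swaps of adjacent commuting letters.

\begin{definition}
A motion is \emph{reduced} if it has no consecutive subword $\varphi w\varphi$ in which every letter of $w$ commutes with $\varphi$. A nonempty reduced motion is \emph{prime} if every letter except the last fails to commute with some later letter.
\end{definition}

Thus a prime motion does only what is needed to make its last move. The next lemma is standard.

\begin{lemma}\label{lem:words}
Let $x$ be a vertex of $X$, and lift motions starting at $x$.
\begin{itemize}
\item[a.] Crossing hyperplanes have commuting generators. If $h'$ covers $h$ in $P_x$, then their generators do not commute.
\item[b.] A motion lifts to a shortest edge path if and only if it is reduced. Two reduced motions end at the same vertex of $X$ if and only if they are equivalent.
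\item[c.] A reduced motion ends at a gate $g_x(h)$ if and only if it is prime.
\end{itemize}
\end{lemma}

\begin{proof}
a. The first claim is immediate. For the second, the vertex with ideal $\down h'-\{h'\}$ has an edge in each of the two hyperplanes. These do not cross, so the edges do not span a square.

b. Swaps do not change the endpoint, so a motion which is not reduced can be shortened. Conversely, a path which is not shortest crosses some hyperplane twice. Let $\varphi w\varphi$ be a minimal subpath which does so, and root $X$ at its first vertex. The halfspace entered by the first $\varphi$ is both minimal and maximal in the ideal reached by $\varphi w$. It therefore crosses all the other elements, and $\varphi$ commutes with the letters of $w$. Finally, any two linear extensions differ by swaps of adjacent incomparable elements, and these have commuting generators.

c. By part a, a letter gives a maximal element of the ideal exactly when it commutes with all later letters.
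\end{proof}

\begin{remark}\label{rem:compute}
We represent a vertex of $X$ by a motion leading to it from $x$, and a halfspace $h\in P_x$ by a prime motion $w(h)$ leading to its gate. Cancelling pairs of letters reduces a motion in polynomial time, so we can compute edge distances in $X$. We can then test whether a vertex lies in a halfspace, by comparing its distances to the two ends of an edge of the hyperplane.

We can also \emph{merge} $h\in P_x$ into a vertex $y$. Start at $y$ and go through the letters of $w(h)$. Skip a letter if the current vertex already lies in the corresponding element of $\down h$. Otherwise perform it, and give up if it is not admissible. If $I_x(y)\cup\down h$ is consistent, this procedure adds its missing elements one at a time and ends at the vertex with that ideal.
\end{remark}

\section{\textsf{The remote control of a reconfigurable system}}\label{sec:remote}

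\begin{definition}
The \emph{button} of a prime motion is the pair $(\varphi,t)$ formed by its last generator and its final state. The \emph{remote control} $B(s)$ of a state $s$ is the set of buttons of the prime motions from $s$. We put
\[
p=p(\S)=\max\{|B(s)| : s \text{ is a state of }\S\}.
\]
\end{definition}

The button of $h\in P_x$ is the button of $w(h)$. It records the edge of $\S$ by which $w(h)$ enters $h$. If two halfspaces have the same button, then a deck transformation takes the gate of one to the gate of the other, and it takes the first halfspace to the second.

\begin{example}
If $\S$ is CAT(0), there is one button for each element of the PIP, and $p$ is the number of hyperplanes. The positive robotic arm with $n$ links has $2^n$ states and $p=n(n+1)/2$ \cite{ABY}.
\end{example}

\begin{example}\label{ex:ring}
Let $j$ identical particles hop around a ring of $n\geq3$ slots, where $0<j<n$. There are $\binom nj$ states, and $\S$ is not simply connected. A prime motion moves one particle steadily in one direction, pushing the particles ahead of it. After at most $n$ hops of this particle they all form one block, so $p=O(n^2)$. For $m$ independent rings the fundamental group is $\mathbb Z^m$, and $p=O(mn^2)$ because a prime motion uses only one ring.
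\end{example}

\begin{remark}
The remote control is not always small. The arm in a tunnel of width at least $2$ has exponentially many hyperplanes, and for that robot the specialized method of \cite{ABCG} is faster than ours.
\end{remark}

\begin{definition}
The \emph{depth} $\delta(h)\in\{1,2,\ldots,\infty\}$ of a halfspace is the supremum of the sizes $m$ of chains of halfspaces $h=h_1\supsetneq\cdots\supsetneq h_m$. A hyperplane is \emph{essential} if both of its sides have infinite depth.
\end{definition}

Depth does not depend on a root, and is preserved by deck transformations. Hence it makes sense to call an edge of $\S$, or a button, essential.

\begin{lemma}\label{lem:depth}
\begin{itemize}
\item[a.] A chain of more than $p$ halfspaces has an essential member. In particular, every finite depth is at most $p$.
\item[b.] A halfspace of infinite depth contains both ends of some lift of any given edge of $\S$.
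\item[c.] For a vertex $x$, the following are equivalent: (i) $\S$ is CAT(0); (ii) no hyperplane is essential; (iii) every element of $P_x$ has finite depth; (iv) the reduced motions from $\pi(x)$ have bounded length.
\end{itemize}
\end{lemma}

\begin{proof}
a. Root $X$ outside the largest member. Two members $h\supsetneq h'$ have the same button, so $h'=\gamma h$ for a deck transformation $\gamma$. Then $\gamma^ih$ and $\gamma^{-i}\bar h$, for $i\geq 0$, are infinite descending chains.

b. Such a halfspace has vertices arbitrarily far from its complement. Since $\S$ is finite and connected, every vertex of $X$ is within bounded distance of a lift of the edge.

c. If (i) holds then $X$ is finite, which gives (ii). Part a shows that (ii) implies (iii). Under (iii), chains in $P_x$ have at most $p$ elements. A consistent antichain has at most $L$ elements, since their generators commute and so are distinct. Thus consistent ideals have at most $Lp$ elements, which gives (iv). Under (iv), $X$ is finite. It is contractible, so its Euler characteristic is $1$, and the covering $\pi$ must have degree $1$.
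\end{proof}

\section{\textsf{Building the remote control}}\label{sec:build}

In Sections \ref{sec:build}--\ref{sec:optimal} we fix a bound $k$ on the valence, and \emph{polynomial time} means polynomial in $L$ and $p$. The algorithms do not need to know $p$.

The PIP $P_x$ is usually infinite, so we look for one representative of each button. In order to compute depths, we record slightly more. Fix a minimal element $h_0$ of $P_x$. Each $h\in P_x$ equals $h_0$, is properly contained in $h_0$, is disjoint from $h_0$, or crosses $h_0$. We call this alternative the \emph{mark} of $h$. The \emph{type} of $h$ consists of its button and its mark, so there are at most $4p$ types.

We also need an order on motions. For each pair of noncommuting generators, possibly equal, consider the subword formed by their occurrences. Two words are equivalent if and only if all these subwords agree; this is the projection lemma for traces \cite{DR}. Compare two words first by length, and then by the first pair, in a fixed list, for which the subwords differ. Compare those subwords by length and then lexicographically. This is a total order $\prec$ on equivalence classes, and
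\begin{equation}\label{eq:order}
u\prec v\quad\Longrightarrow\quad uw\prec vw.
\end{equation}
The \emph{leader} of a type is the element $h\in P_x$ of that type with the least $w(h)$.

\begin{lemma}\label{lem:leaders}
The leaders form an order ideal of $P_x$.
\end{lemma}

\begin{proof}
Suppose $h<h'$ and $h$ is not a leader. Choose $\tilde h$ of the same type with $w(\tilde h)\prec w(h)$. Let $\gamma$ be the deck transformation taking $g_x(h)$ to $g_x(\tilde h)$ and $h$ to $\tilde h$. Then $\gamma h'\subsetneq\tilde h$, so $\gamma h'\in P_x$, and (\ref{eq:gates}) gives $g_x(\gamma h')=\gamma g_x(h')$. Hence $\gamma h'$ and $h'$ have the same button. Moreover, up to equivalence, $w(h')=w(h)u$ and $w(\gamma h')=w(\tilde h)u$ for the same word $u$. By (\ref{eq:order}), $w(\gamma h')\prec w(h')$.

It remains to compare marks. If $h$ and $\tilde h$ are contained in $h_0$, then $h'$ and $\gamma h'$ are properly contained in $h_0$. If $h$ and $\tilde h$ are disjoint from $h_0$, so are $h'$ and $\gamma h'$. If $h$ and $\tilde h$ cross $h_0$, then $\down h\cup\{h_0\}$ and $\down\tilde h\cup\{h_0\}$ are consistent ideals. So at both gates, the edge with the generator of $h_0$ enters $h_0$. Therefore $\gamma h_0=h_0$, and again the marks agree. In all cases $h'$ is not a leader.
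\end{proof}

\begin{proposition}\label{prop:build}
Given a state $s$, one can compute in polynomial time the remote control $B(s)$, and a shortest prime motion for each button. These motions have length at most $4p$. One can also compute the depths of both sides of the hyperplane through a lift of any given edge of $\S$.
\end{proposition}

\begin{proof}
Let $x$ be a lift of $s$, and choose $h_0$; if there is none, then $B(s)$ is empty. By Lemma \ref{lem:leaders}, the word of a leader has length at most $4p$. We find the leaders in increasing order under $\prec$.

Suppose the first $j\geq0$ leaders are known. For each set of at most $k$ of them, merge its members into $x$ and append an admissible generator in every possible way. Keep the resulting words which are prime. This gives at most $(4p+1)^kL$ candidates. We can compute their types by Remark \ref{rem:compute}: the element $h$ is contained in $h_0$ when its gate lies in $h_0$, and it crosses $h_0$ when an edge from its gate enters $h_0$.

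Let $h$ be the next leader. The elements it covers are leaders with shorter words, so they are known. By Lemma \ref{lem:words}a their generators commute with each other but not with that of $h$, so there are at most $k$ of them. Their principal ideals have union $\down h-\{h\}$. Therefore $h$ is a candidate, and it is the least candidate of a new type. When no candidate has a new type, we have all the leaders. They include a shortest prime motion for each button.

To find depths, let $h\in P_x$ have button $\beta=(\varphi,t)$. Let $y\notin h$ be the neighbor of $g_x(h)$ across $\varphi$. Then $h$ is minimal in $P_y$, and (\ref{eq:gates}) gives $g_x(h')=g_y(h')$ for every $h'\subsetneq h$. So the set of buttons of these $h'$ depends only on $\beta$. We find it by running the algorithm from $\varphi[t]$ with $h_0=h$ and reading the marks. Draw an arrow from $\beta$ to each of these buttons.

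Every descending chain starting at $h$ gives a directed walk starting at $\beta$, and every such walk comes from a chain. Thus $\delta(h)$ is the largest number of nodes in such a walk, or $\infty$ if a cycle can be reached. Doing this at both ends of an edge gives the depths of both sides.
\end{proof}

We call the shortest prime motion found for a button its \emph{program}.

\begin{theorem}\label{th:recognize}
Given a system of bounded valence and a state $a$, one can decide in time polynomial in $L$ and $p$ whether the component $\S$ of $a$ is CAT(0), and if it is, construct its PIP rooted at $a$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:depth}c, it suffices to compute the depths of the minimal elements of $P_x$. If they are all finite, the buttons are the elements of the PIP. We have $h\leq h'$ if and only if $g_x(h')\in h$. The pair $h,h'$ is consistent if and only if merging $h'$ into $g_x(h)$ produces a vertex of $h\cap h'$.
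\end{proof}

\section{\textsf{Finding a path between two states}}\label{sec:path}

Knowing the remote control of $a$ does not yet tell us how to reach $b$. The ideal of a lift of $b$ may have many maximal elements, and there are exponentially many combinations to try. This is a difficulty even when $\S$ is CAT(0). We will instead move $a$ and $b$ towards each other.

\subsection{\textsf{Moving to the core}}

\begin{definition}
A halfspace $h$ is \emph{heavy} if $\delta(h)>\delta(\bar h)$. A hyperplane is \emph{balanced} if its sides have equal depth, and \emph{neutral} if it is balanced but not essential. The \emph{core} is the set of vertices of $X$ lying in every heavy halfspace. Their images in $\S$ are the \emph{core states}.
\end{definition}

The core is invariant under deck transformations. Only balanced hyperplanes can separate two core vertices, and crossing a balanced hyperplane never takes us out of the core.

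\begin{lemma}\label{lem:home}
From any state $s$, one can find in polynomial time a motion of length at most $Lp$ to a core state $s^\circ$. Its lifts cross no balanced hyperplane. One can also test in polynomial time whether $s$ is a core state.
\end{lemma}

\begin{proof}
A halfspace containing a heavy halfspace is heavy. In particular, two heavy halfspaces $h,h'$ cannot be disjoint, since $\bar h\supseteq h'$ would then be heavy. So for a lift $x$ of $s$, the heavy elements of $P_x$ form a consistent order ideal $I$.

The complements of a chain in $I$ form a chain of halfspaces of finite depth, so chains in $I$ have at most $p$ elements. As in Lemma \ref{lem:depth}, it follows that $|I|\leq Lp$. The vertex $x$ is in the core exactly when $I$ is empty, that is, when no edge from $x$ enters a heavy halfspace. As long as there is such an edge, we find it by Proposition \ref{prop:build} and cross it. Each of these moves decreases $|I|$ by one.
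\end{proof}

\begin{lemma}\label{lem:balanced}
\begin{itemize}
\item[a.] A neutral hyperplane crosses every other balanced hyperplane.
\item[b.] If $x$ is in the core and $h\in P_x$ is balanced, then so is every $h'\leq h$.
\end{itemize}
\end{lemma}

\begin{proof}
a. Two distinct balanced hyperplanes which do not cross have sides $h\subsetneq h'$. Then $\delta(h)\leq\delta(h')=\delta(\bar h')\leq\delta(\bar h)=\delta(h)$. Since $h\subsetneq h'$, the equality $\delta(h)=\delta(h')$ forces all these depths to be infinite.

b. We have $\delta(h')\geq\delta(h)=\delta(\bar h)\geq\delta(\bar h')$, and $h'$ is not heavy because $x\notin h'$.
\end{proof}

\subsection{\textsf{Moving inside the core}}

Consider the generators of the balanced hyperplanes, and join two of them if they do not commute. We call the connected components of this graph \emph{factors}. For a factor $\Gamma$, let $V_\Gamma$ be the union of the supports of its generators. Moves in $\Gamma$ only inspect and change sites of $V_\Gamma$. A generator which commutes with all of $\Gamma$ changes no site of $V_\Gamma$.

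The next lemma produces a halfspace whose gate, as far as $V_\Gamma$ is concerned, has forgotten where we started.

\begin{lemma}\label{lem:forget}
Let $\Gamma$ be a factor containing no generator of a neutral hyperplane, and let $s,t$ be states of $\S$. There are lifts $x,y$ of $s,t$ and a balanced halfspace $h\in P_x\cap P_y$, with generator in $\Gamma$, such that the states $\pi(g_x(h))$ and $\pi(g_y(h))$ agree on $V_\Gamma$.
\end{lemma}

\begin{proof}
By hypothesis, every balanced hyperplane with generator in $\Gamma$ is essential. Choose a sequence $\varphi_1,\ldots,\varphi_m$ in $\Gamma$ which includes every element of $\Gamma$, and in which consecutive terms do not commute. We construct balanced halfspaces $h_1\supsetneq\cdots\supsetneq h_m$ with these generators.

Choose $h_1$ arbitrarily. Given $h_i$, Lemma \ref{lem:depth}b provides a balanced hyperplane with generator $\varphi_{i+1}$ which has an edge inside $h_i$. Both of its sides meet $h_i$. It does not cross $h_i$, because the generators do not commute. So one of its sides is properly contained in $h_i$, and we take that side as $h_{i+1}$.

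Let $h=h_m$. By Lemma \ref{lem:depth}b we can choose the lifts $x$ and $y$ in $\bar h_1$. Consider a halfspace $f$ containing $g_x(h)$ but not $g_y(h)$. If $x\notin f$, then $f\in\down h$ in $P_x$, so $f\supseteq h$. This is impossible because $g_y(h)\in h$. Hence $x\in f$, and by symmetry $y\in\bar f$. For every $i$ we now have
\[
x\in f\cap\bar h_i,\qquad y\in\bar f\cap\bar h_i,\qquad g_x(h)\in f\cap h_i,\qquad g_y(h)\in\bar f\cap h_i.
\]
Thus $f$ crosses every $h_i$, and its generator commutes with all of $\Gamma$. A shortest path between the two gates therefore changes no site of $V_\Gamma$.
\end{proof}

\begin{proposition}\label{prop:step}
Let $s\neq t$ be core states of $\S$. There are words $u$ and $v$, each either empty or the program of a button in $B(s)$ and $B(t)$ respectively, such that $uv^{-1}$ is a motion from $s$ to a core state which differs from $t$ at fewer sites than $s$ does.
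\end{proposition}

\begin{proof}
Take a reduced motion $w$ from $s$ to $t$. Its lift crosses only balanced hyperplanes. Some letter of $w$ changes a site where $s$ and $t$ differ; let $\Gamma$ be its factor. The letters in $\Gamma$ commute with the other letters of $w$, so we may perform them first. They lead to a core state $s'$ which agrees with $t$ on $V_\Gamma$ and with $s$ elsewhere. It suffices to reach $s'$ by a motion $uv^{-1}$.

Suppose $\Gamma$ contains the generator $\varphi$ of a neutral hyperplane. By Lemma \ref{lem:balanced}a, the generator of every other balanced hyperplane commutes with $\varphi$. So $\Gamma=\{\varphi\}$, and $\varphi$ occurs once in $w$. We take $u=\varphi$ and $v$ empty.

Otherwise, take $x,y,h$ from Lemma \ref{lem:forget}. Let $u$ and $v$ be the programs of the buttons of $h$ in $P_x$ and $P_y$. The lift of $u$ from $x$ ends at the gate of a deck translate $\tilde h$ of $h$, which is balanced. By Lemma \ref{lem:balanced}b, all elements of $\down\tilde h$ are balanced. Each is linked to $\tilde h$ by cover relations, so by Lemma \ref{lem:words}a all letters of $u$ lie in $\Gamma$. The same holds for $v$.

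The final states of $u$ and $v$ agree on $V_\Gamma$. Hence $v^{-1}$ can be performed after $u$, and it produces the labels of $t$ on $V_\Gamma$. No other site changes, so we arrive at $s'$.
\end{proof}

\begin{theorem}\label{th:main}
Given a system of bounded valence and states $a,b$, one can decide whether $b$ can be reached from $a$, and if so find a motion from $a$ to $b$ of length $O(Lp)$, in time polynomial in $L$ and $p$. Here $p$ is the larger of the values for the components of $a$ and $b$.
\end{theorem}

\begin{proof}
Compute $s=a^\circ$ and $t=b^\circ$ by Lemma \ref{lem:home}. While $s\neq t$, build $B(s)$ and $B(t)$, and try the at most $(p+1)^2$ pairs $(u,v)$. If some $uv^{-1}$ leads from $s$ to a core state differing from $t$ at fewer sites, replace $s$ by that state. If none does, then Proposition \ref{prop:step} shows that $a$ and $b$ lie in different components.

There are at most $L$ rounds, each adding at most $8p$ moves. Once $s=t$, we finish by reversing the motion from $b$ to $b^\circ$.
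\end{proof}

\section{\textsf{Finding an optimal path}}\label{sec:optimal}

Following \cite{ABY}, we measure a path by its number of moves, by its number of \emph{steps}, by its time, or by its Euclidean length. A step performs any set of pairwise commuting admissible generators at once. Time also allows partial moves, but by \cite[Section 7.5]{ABY}, applied in $X$, the least time equals the least number of steps.

\subsection{\textsf{The CAT(0) case}}

\begin{theorem}\label{th:cat0}
Let $a,b$ be states in a CAT(0) component $\S$ of a system of bounded valence. From the generators alone, one can find paths from $a$ to $b$ minimizing the number of moves, the number of steps, and the time, in time polynomial in $L$ and the number of hyperplanes of $\S$. One can find a path within $\varepsilon$ of the least Euclidean length in time polynomial in these quantities and $\log(1/\varepsilon)$.
\end{theorem}

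\begin{proof}
Theorem \ref{th:recognize} gives the PIP $P_a$. Reducing the motion of Theorem \ref{th:main} gives the ideal $I_a(b)$. By \cite[Section 7]{ABY}, a linear extension of this ideal minimizes the number of moves, and repeatedly performing all of its remaining minimal elements minimizes steps and time. Hayashi's algorithm \cite{Ha} finds a path within $\varepsilon$ of the Euclidean distance in time polynomial in $|P_a|$ and $\log(1/\varepsilon)$.
\end{proof}

\subsection{\textsf{Minimizing the number of moves}}

In general we must choose among infinitely many homotopy classes. For a generator $\varphi$, let $\R_\varphi$ be the system which keeps only the generators commuting with $\varphi$. If $\varphi$ is admissible at a state $s$ of $\S$, let $\S_\varphi(s)$ be the component of $s$ in $\R_\varphi$. It describes what the robot can do while $\varphi$ is \emph{frozen}. Prime motions of $\R_\varphi$ are prime in $\R$, so freezing increases neither $p$ nor the valence.

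\begin{definition}
The \emph{level} of $\S$ is $0$ if no edge is essential. Otherwise it is one more than the largest level of $\S_\varphi(s)$, over all $s$ and $\varphi$ such that the edge $\varphi$ at $s$ is essential.
\end{definition}

By Lemma \ref{lem:depth}c, level $0$ means CAT(0). The ring of Example \ref{ex:ring} has level $1$, since freezing a hop leaves particles on a line.

\begin{theorem}\label{th:moves}
Let $a,b$ be states in a component of level $c$ of a system of bounded valence. A motion from $a$ to $b$ with the fewest moves can be found in time $p^{2c}$ times a polynomial in $L$ and $p$.
\end{theorem}

\begin{proof}
We form the following words and return a shortest one which is a motion from $a$ to $b$. In recursive calls there may be no such word, and then we report failure.
\begin{itemize}
\item[1.] Go from $a$ to $a^\circ$. Perform each neutral move $\varphi$ at $a^\circ$ for which $\varphi[a^\circ]$ agrees with $b^\circ$ on $\SUP(\varphi)$. Follow the motion from $b$ to $b^\circ$ backwards, and reduce the resulting word.
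\item[2.] For each essential button $(\varphi,s)\in B(a)$ with program $u$, and each button $(\varphi,t)\in B(b)$ with program $v\varphi$, recursively find a shortest motion $w$ from $s$ to $\varphi[t]$ in $\R_\varphi$. Form $uwv^{-1}$.
\end{itemize}
Each call makes at most $p^2$ recursive calls, and the recursion has depth at most $c$. This gives the running time.

To prove optimality, lift a shortest motion to a path from $x$ to $y$, and let $I=I_x(y)$. Suppose first that $I$ has no essential element. Let $x^\circ$ and $y^\circ$ be the core vertices reached from $x$ and $y$ by Lemma \ref{lem:home}. A hyperplane separating them is balanced, so it also separates $x$ from $y$. Hence it is neutral. Neutral hyperplanes cross each other, so each separating hyperplane has an edge at $x^\circ$, and all neutral moves at $x^\circ$ commute. It follows that the test in 1 selects exactly the separating ones. The word in 1 therefore lifts to a reduced path from $x$ to $y$, which has length $|I|$.

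Now suppose that $h\in I$ is essential, with generator $\varphi$. Divide $I$ into $\down h$, the set $M$ of elements incomparable to $h$, and the set $U$ of elements above $h$. Perform them in that order. The first part is a prime motion with an essential button $(\varphi,s)$. The elements of $M$ cross $h$, so the second part is a motion of $\R_\varphi$. In $P_y$, the elements below $\bar h$ are exactly the complements of those of $U$. So the reverse of the third part, followed by $\varphi$, is a prime motion from $b$. Call its button $(\varphi,t)$; then the second part runs from $s$ to $\varphi[t]$.

Programs are shortest for their buttons. By induction on the level, the word formed in 2 from these two buttons has length at most $|\down h|+|M|+|U|=|I|$.
\end{proof}

The level must appear in the exponent.

\begin{theorem}\label{th:moveshard}
Minimizing the number of moves is NP-hard, even for systems of valence at most $2$ in which $p$ is bounded by a fixed polynomial in $L$. Under the exponential time hypothesis, it cannot be done for these systems in time $F(c)L^{o(c)}$ for any computable $F$, where $c$ is a bound on the level.
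\end{theorem}

\begin{proof}
Take a $c$-partite graph with $m\geq2$ edges and parts $V_1,\ldots,V_c$, each with at least two vertices. Deciding whether it has a $c$-clique is NP-hard and obeys the stated lower bound \cite[Chapters 13 and 14]{Cy}.

For each edge $e$ we use a site $y_e\in\{0,1\}$, with a generator that flips it freely. For each $i$ we use a \emph{cart}: a site whose label is a vertex of a track, with one generator for each edge of the track. Track $i$ has two terminals, joined by one \emph{route} for each $v\in V_i$. Each route is a path whose $m$ edges are indexed by the edges of the graph. If $e$ has an endpoint in $V_i-\{v\}$, then crossing edge $e$ of route $v$ requires $y_e=0$. The valence is at most $2$.

In the states $a$ and $b$ all bits are $1$, and the carts are at their first and second terminals respectively. On the way from $a$ to $b$, cart $i$ must cross all edges of some route $v_i$. Each $y_e$ must then be flipped twice, unless $e$ joins two of the $v_i$. These moves also suffice. So the minimum is $cm+2(m-\mu)$, where $\mu$ is the largest number of edges spanned by a choice of $v_1,\ldots,v_c$. There is a clique if and only if $\mu=\binom c2$.

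In a reduced motion, a flip from $0$ to $1$ commutes with all later letters. Indeed, the first letter not commuting with it would be inadmissible or would cancel it. Symmetrically, a flip from $1$ to $0$ commutes with all earlier letters. It follows that no cart crosses the same edge twice in succession. It also follows that the halfspace entered by raising a bit has depth $1$, here and after any freezing. So only cart moves can be essential. Freezing one immobilizes its cart, so the level is at most $c$.

For the same reasons, a prime motion ending in a cart move consists of a walk of that cart alone, together with lowering the bits it requires. There are polynomially many walks containing at most one complete route. After two complete routes, all bits that this cart ever inspects are $0$, and the button is determined by the last move and its direction. Any other prime motion is a single flip, or raises a bit after at most two prime motions of different carts, whose buttons determine the resulting state. Thus $p$ is polynomial in $L$.
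\end{proof}

\subsection{\textsf{Minimizing time}}

In a CAT(0) complex, one ideal gives both the fewest moves and the least time. The two problems part ways at the next level.

\begin{theorem}\label{th:timehard}
Minimizing time is NP-hard, even for systems of valence at most $3$ and level at most $1$ in which $p$ is bounded by a fixed polynomial in $L$.
\end{theorem}

\begin{proof}
Take a 3-CNF formula with $n\geq2$ variables and $m$ clauses. Number its literals $1,\ldots,r$, where $r=2n$, and put $T=2r(n+m)$.

\emph{The system.} One cart moves on a track with junctions $o_0,\ldots,o_{n+m}$. Consecutive junctions are joined by internally disjoint routes of $2r$ edges. For the $i$th variable there are two routes from $o_{i-1}$ to $o_i$, one for each truth value. For the $i$th clause there is a route from $o_{n+i-1}$ to $o_{n+i}$ for each of its literals. An edge has \emph{height} $z$ if it is the $z$th edge of a shortest path from $o_0$ to $o_{n+m}$.

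Each literal $j$ has a \emph{runner}, made of bits $y_{j,1},\ldots,y_{j,T-1}$ in the pattern $1\cdots10\cdots0$. Its position is the number of ones. Flipping $y_{j,z}$ requires $y_{j,z-1}=1$ and $y_{j,z+1}=0$, when these bits exist.

Each edge of the track inspects one bit. On each route, writing $z$ for the height of the edge in question:
\begin{itemize}
\item Edge $j$ requires $y_{j,z+1}=0$. On the variable route which makes literal $j$ false, it requires $y_{j,z}=0$ instead.
\item Edge $r+j$ requires $y_{j,z-2}=1$. On a clause route belonging to literal $j$, it requires $y_{j,z-1}=1$ instead.
\end{itemize}
The valence is at most $3$. Since $r\geq4$, each route imposes an upper bound on the position of each runner at one edge, and a strictly larger lower bound at another.

In the state $a$, the cart is at $o_0$ and all runners are at $0$. In the state $b$, the cart is at $o_{n+m}$ and all runners are at $T-1$.

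\emph{The reduction.} Suppose we reach $b$ in $T$ steps. The cart must advance at every step. A runner makes at most one move per step, so it never retreats, and it makes its $z$th move at step $z$ (on time) or at step $z+1$ (late). Once late, it stays late. The ordinary requirements hold in either case. The exceptional requirement on a variable route forces the runner of the false literal to be late. The one on a clause route forces the runner of the chosen literal to be on time. Hence the chosen routes give a satisfying assignment.

Conversely, given a satisfying assignment, keep the true literals on time and the false ones late throughout, and choose a true literal in each clause. This reaches $b$ in $T$ steps.

\emph{The level.} In a reduced motion, each runner moves monotonically during any stretch with no cart moves. Consequently the cart never crosses the same edge twice in succession: the inspected bit could not have been flipped in between, so the two moves would cancel.

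Freezing a cart move immobilizes the cart. Freezing a move of a runner immobilizes that runner, and then the cart cannot complete any route. In both cases reduced motions have bounded length. By Lemma \ref{lem:depth}c every $\S_\varphi(s)$ is CAT(0), so the level is at most $1$.

\emph{The remote control.} Given a prime motion, pass to an equivalent one in which the cart moves occur as early as possible. In the stretch before a cart move, the last move of any runner fails to commute with that cart move. So only the inspected runner moves, and it goes exactly as far as the requirement forces it to. After the last cart move, at most one runner moves, by primality.

A button is therefore determined by the cart's walk and the final position of one runner. A complete route leaves every runner exactly at the second of its two bounds, whatever happened earlier. So only the last complete route and the partial route after it matter. If there is no complete route, the walk consists of at most two partial routes. In both cases there are polynomially many possibilities.
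\end{proof}

\section{\textsf{CAT(0) robots that are hard to move or recognize}}\label{sec:hard}

The CAT(0) property by itself does not make motion planning easy. We use the theorem of Valiant and Vazirani \cite{VV}: if a polynomial-time algorithm finds the solution of every 3-CNF formula having exactly one solution, then $\mathrm{NP}=\mathrm{RP}$.

\begin{proposition}
Unless $\mathrm{NP}=\mathrm{RP}$, no algorithm running in time polynomial in $L$ finds a motion between two given states of a CAT(0) state complex. This remains true under either of the following assumptions:
\begin{itemize}
\item[a.] The valence is $1$, and any two states are $O(L)$ moves apart.
\item[b.] The remote control has size $p=O(L)$, with no bound on the valence.
\end{itemize}
\end{proposition}

\begin{proof}
Take a formula with $n$ variables, $m$ clauses, and exactly one solution. Each variable gets a site with labels $0$, $1$, and $*$ (unset).

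a. Add a counter with values $0,\ldots,2n+m$, which every generator changes by one. Its first $n$ increments set the variables in turn, each to either value. Each of the next $m$ increments requires one clause to be satisfied. The last $n$ increments unset the variables in turn. Let $a$ and $b$ have all variables unset, with the counter at $0$ and $2n+m$ respectively.

No two generators commute. The first and last phases form two binary trees. Corresponding leaves are joined by a path, from which the edges of the violated clauses are missing. Exactly one of these paths is complete. So $\S$ is a tree of diameter $O(n+m)$, and every motion from $a$ to $b$ displays the solution.

b. Instead of the counter, add a flag bit for each clause. A flag can be flipped when the variables of its clause are all set and satisfy it. A variable can be set or unset when the flags of all its clauses are $0$. Start with everything unset or $0$. We obtain the CAT(0) complex of the following PIP \cite{AOS}. It has an inconsistent pair of minimal elements for each variable, and one element for each satisfying assignment of each clause, placed above the values it uses.

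Now add one more bit, which can be flipped only when all flags are $1$. The state complex becomes two copies of the previous one, joined by a single edge at the solution. It is CAT(0) and has $O(n+m)$ hyperplanes. Every motion between the two copies of the starting state displays the solution.
\end{proof}

Finally we return to the recognition question of \cite{ABY}, now with no bound on $p$. Running a deterministic machine in both directions, as we do below, is a device of Lewis and Papadimitriou \cite{LP}.

\begin{proposition}
Deciding whether the component of a given state is CAT(0) is PSPACE-complete. This holds even when the sites lie on a line and the generators are the translates of a fixed list of rules on two adjacent sites. Given such a list as input, and a starting state consisting of one special label followed by blanks, it is undecidable whether the component is CAT(0) for every length of the line.
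\end{proposition}

\begin{proof}
By Lemma \ref{lem:depth}c, $\S$ fails to be CAT(0) exactly when there are arbitrarily long reduced motions. To extend a reduced motion, we only need its current state and the set $D$ of generators which would cancel. After a move $\psi\notin D$, the new set consists of $\psi$ and the members of $D$ commuting with $\psi$. So we must detect a reachable cycle among the pairs formed by a state and a set $D$. By Savitch's theorem this takes polynomial space.

For hardness, take a deterministic Turing machine which moves its head at every step and counts its steps modulo $3$. Let the sites be $n$ tape cells, with the internal state written on the scanned cell. The transitions give generators on pairs of adjacent cells. Every admissible generator changes the scanned cell, so $\S$ is a graph. Directing its edges forward in time, each vertex has at most one outgoing edge. A finite connected graph of this kind is a tree if and only if some vertex has no outgoing edge, and then every run ends there. So $\S$ is CAT(0) if and only if the run from the starting state halts or tries to leave the $n$ cells.

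For PSPACE-hardness, use a fixed machine which decides a PSPACE-complete language within the space of its input, and loops instead of rejecting. For undecidability, use a machine which simulates a given machine on blank tape while counting its steps on the tape, and loops in bounded space if the simulation halts. Its state complexes are CAT(0) for all $n$ if and only if the given machine never halts.
\end{proof}

\end{document}
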